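# A short proof of zero-freeness for the Ising partition function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the sum $\sum_x e^{f(x)}$ over the Boolean cube $\{-1,1\}^n$, where $f$ is a complex polynomial of degree at most 3. A. Barvinok and N. Barvinok proved that the sum is non-zero if, at each vertex, the real parts of the interactions have total size at most $1-\delta$, while the imaginary parts of the interactions and of the external field are bounded by $\delta^2/10$. We give a short proof that covers quadratic and cubic polynomials together. It consists of one identity for a product of two complex numbers and one induction. The proof also allows imaginary parts of total size $\frac23\delta^{3/2}$, which is asymptotically optimal as $\delta\to0$.

## 1. Introduction and main results

Complex zeros of the partition function govern both phase transitions in the Ising model [YL52] and the reach of approximation algorithms based on polynomial interpolation [Ba16], [PR17]. In this paper, we simplify the proof of the zero-free region found by A. Barvinok and N. Barvinok [BB21].

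For $x=(\xi_1,\dots,\xi_n)\in\{-1,1\}^n$ and $I\subset\{1,\dots,n\}$, we write $x^I=\prod_{i\in I}\xi_i$. The *partition function* of $f:\{-1,1\}^n\to\mathbb C$ is
$$Z(f)=\sum_{x\in\{-1,1\}^n}e^{f(x)}.$$
When $f(x)=\sum_I a_Ix^I$, the coefficients $a_{\{i\}}$ form the *external field*, and the coefficients $a_I$ with $|I|\ge2$ are the *interactions* of the *spins* $\xi_i$. Our main result is as follows.

**(1.1) Theorem.** *Let*
$$f(x)=\sum_{I:\ 1\le|I|\le3}a_Ix^I$$
*be a polynomial with complex coefficients, and let $0<\delta<1$. Assume that*
$$\sum_{I:\ i\in I,\ |I|\ge2}\tanh|\Re\,a_I|\ \le\ 1-\delta\qquad\text{and}\qquad\sum_{I:\ i\in I}|\Im\,a_I|\ \le\ \frac23\,\delta^{3/2}$$
*for $i=1,\dots,n$. Then $Z(f)\ne0$.*

The real part of the external field is unrestricted. The complete proof is in Section 2 and uses no results from other papers.

**(1.2) The theorems of [BB21] are special cases.** In [BB21], the conclusion $Z(f)\neq0$ is obtained from the hypotheses
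$$\sum_{I:\ i\in I,\ |I|\ge2}|\Re\,a_I|\le1-\delta,\qquad\sum_{I:\ i\in I,\ |I|\ge2}|\Im\,a_I|\le\frac{\delta^2}{10},\qquad|\Im\,a_{\{i\}}|\le\frac{\delta^2}{10}$$
for all $i$. Theorem 1.1 there treats quadratic $f$ with $0<\delta<1$, and Theorem 1.6 there treats cubic $f$ with $0<\delta<1/2$. Since $\tanh u\le u$ for $u\ge0$ and $\delta^2/5\le\frac23\delta^{3/2}$, our theorem contains both. Hence it can also replace them in the analysis of the approximation algorithm of [BB21].

**(1.3) The bound for the imaginary parts is asymptotically optimal.** Let
$$\omega(\delta)=\arcsin\sqrt\delta-\sqrt{\delta(1-\delta)}=\frac23\,\delta^{3/2}+O\bigl(\delta^{5/2}\bigr).$$
For $\delta<1/2$, our proof allows $\omega(\delta)$ in place of $\frac23\delta^{3/2}$, and no larger number is possible. We show this in Section 3, which is not needed for Theorem 1.1.

**(1.4) Related work.** For graphs of bounded degree with the same interaction on every edge, zero-free regions were obtained in [L+19], [PR20] and [G+22] through Weitz's tree of self-avoiding walks [We06], and in [P+23] through even subgraphs. For Lipschitz interactions of many spins, with non-sharp constants, see [Ba24] and [Ba26]. These results do not contain the theorems of [BB21], for which we know of no earlier proof besides the original one.

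**(1.5) What's new.** We take the inductive statement from [BB21]: the two halves of $Z(f)$ that correspond to $\xi_i=1$ and $\xi_i=-1$ form a small angle. We also follow [BB21] in passing from one half to the other by changing the signs of coefficients one at a time.

The bulk of the original proof goes into estimating one such change. The coefficient is moved continuously to its negative, a branch of $\ln Z$ is chosen and differentiated, the modulus and the imaginary part of the derivative are bounded by a geometric lemma, and the bounds are integrated. For cubic polynomials, this is done again with a second geometric lemma.

We avoid all of these steps by changing the signs of the real and imaginary parts of a coefficient separately. The effect of each change can then be read off from the product (2.2.1), and the cubic case costs only the expansion (2.3.1). These two formulas replace Lemmas 2.2, 2.3, 3.1, 3.2 and Corollaries 2.4, 3.3 of [BB21]. The numerical estimates that close the induction there reduce to the inequality $\arctan u\ge u-u^3/3$.

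The ratio $P/Q$ in Lemma 2.2 is the Möbius map of the usual tree recursion, and related estimates of its argument appear in [PR20] and [G+22]. We need no trees to prove Theorem 1.1. Like the original argument, ours stops at degree 3.

## 2. Proof of Theorem 1.1

**(2.1) Definitions and notation.** We fix $0<\theta<\pi/4$ and denote the imaginary unit by $\mathbf i$. The *angle* between non-zero complex numbers $A$ and $B$ is $|\arg A\overline B|\in[0,\pi]$. It satisfies the triangle inequality. For $0\le\phi<\pi/2$, the sector
$$K(\phi)=\{z\in\mathbb C\setminus\{0\}:\ |\arg z|\le\phi\}$$
is closed under addition and conjugation.

A *term* is an expression $ax^I$, where $0\le|I|\le3$ and $a$ is either real or purely imaginary. Its *weight* is
$$\begin{cases}|\Im\,a|+\tan\theta\,\tanh|\Re\,a|&\text{if }|I|\ge2,\\ |\Im\,a|&\text{if }|I|\le1.\end{cases}$$
We work with finite sums of terms and never collect like terms. A sum is *admissible* if, for each variable, the terms containing that variable have total weight at most $\theta$.

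An admissible sum stays admissible if we delete a term, change the sign of a term, or substitute $\pm1$ for a variable, since none of these operations increases a weight. After a substitution, $Z$ denotes the sum over the remaining variables.

**(2.2) Lemma.** *Suppose that $A\overline B\in K(2\theta)$. Let $a$ be real or purely imaginary, and suppose that $c=|\Im\,a|+\tan\theta\,\tanh|\Re\,a|$ is at most $\theta$. Then the numbers*
$$P=e^aA+e^{-a}B\qquad\text{and}\qquad Q=e^{-a}A+e^aB$$
*satisfy $P\overline Q\in K(2c)$.*

*Proof.* Write $A\overline B=v^2$ with $v\in K(\theta)$, so that $|v|^2=|A||B|$. Multiplying out, we get
$$P\overline Q=\begin{cases}e^{2a}|A|^2+e^{-2a}|B|^2+2\,\Re\,(A\overline B)&\text{if $a$ is purely imaginary,}\\[2pt] (|A|-|B|)^2+(e^av+e^{-a}\overline v)^2&\text{if $a$ is real.}\end{cases}\tag{2.2.1}$$
In the first case, $c=|a|$ and each of the three summands lies in $K(2c)$.

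In the second case, the number
$$s=e^av+e^{-a}\overline v=2(\cosh a)\,\Re\,v+2\mathbf i\,(\sinh a)\,\Im\,v$$
has a positive real part, and $|\arg s|\le|\Im\,s|/\Re\,s\le\tanh|a|\,\tan\theta=c$. Thus $s^2\in K(2c)$, and adding a non-negative real number keeps it there. $\square$

**(2.3) Proposition.** *Let $f$ be an admissible sum in $n\ge0$ variables. Then $Z(f)\ne0$. Moreover, if $f^+$ and $f^-$ are obtained from $f$ by substituting $1$ and $-1$ for a variable $\xi_i$, then*
$$Z(f^+)\,\overline{Z(f^-)}\in K(2\theta).$$

*Proof.* We use induction on $n$. If $n=0$, then $Z(f)=e^f\ne0$. Let $n\ge1$ and choose $i$.

Each term $a\xi_ix^J$ of $f$ that contains $\xi_i$ becomes $ax^J$ in $f^+$ and $-ax^J$ in $f^-$. The other terms of $f^+$ and $f^-$ agree. We transform $f^+$ into $f^-$ by changing these signs one at a time. All sums along the way, including $f^+$ and $f^-$, are admissible in $n-1$ variables, so their partition functions are non-zero.

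One step replaces $g+ax^J$ by $g-ax^J$, where $g$ is admissible in $n-1$ variables and $|J|\le2$. Let $c\le\theta$ be the weight of the term $a\xi_ix^J$ of $f$. We claim that the step rotates the partition function by an angle of at most $2c$.

If $J=\emptyset$, the partition function is multiplied by $e^{-2a}$, so it rotates by $2|\Im\,a|=2c$. Otherwise,
$$Z(g\pm ax^J)=e^{\pm a}A+e^{\mp a}B,\qquad\text{where}\quad A=\sum_{x:\ x^J=1}e^{g(x)}\quad\text{and}\quad B=\sum_{x:\ x^J=-1}e^{g(x)}.$$
By Lemma 2.2, it suffices to check that $A\overline B\in K(2\theta)$.

If $|J|=1$, this is the induction hypothesis for $g$. If $J=\{p,q\}$, let $Z_{\sigma\tau}$ be the partition function of $g$ after the substitution $\xi_p=\sigma$, $\xi_q=\tau$. Then
$$A\overline B=\bigl(Z_{++}+Z_{--}\bigr)\bigl(\overline{Z_{+-}}+\overline{Z_{-+}}\bigr).\tag{2.3.1}$$
In each of the four products in the expansion, the two factors have the same value of one variable and opposite values of the other. By the induction hypothesis, applied to $g$ with that common value substituted, each product lies in $K(2\theta)$. Hence so does their sum, and the claim follows.

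The weights of the terms containing $\xi_i$ add up to at most $\theta$. Therefore, the angle between $Z(f^+)$ and $Z(f^-)$ is at most $2\theta$. As $2\theta<\pi$, we also get $Z(f)=Z(f^+)+Z(f^-)\ne0$. $\square$

**(2.4) Proof of Theorem 1.1.** We choose $\theta=\arctan\sqrt\delta$ and split each $a_Ix^I$ into the terms $(\Re\,a_I)x^I$ and $(\mathbf i\,\Im\,a_I)x^I$. The terms containing a given variable have total weight at most
$$(1-\delta)\sqrt\delta+\frac23\,\delta^{3/2}=\sqrt\delta-\frac13\,\delta^{3/2}\ \le\ \arctan\sqrt\delta=\theta.$$
So $f$ is admissible, and $Z(f)\neq0$ by Proposition 2.3. $\square$

## 3. Optimality

Here we prove the two assertions of Section 1.3.

**(3.1) The bound $\omega(\delta)$ suffices.** For $\delta<1/2$, we may choose $\theta=\arcsin\sqrt\delta<\pi/4$ in Section 2.4. Then $(1-\delta)\tan\theta+\omega(\delta)=\theta$, so Proposition 2.3 gives Theorem 1.1 with $\omega(\delta)$ in place of $\frac23\delta^{3/2}$.

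**(3.2) No larger bound does.** We use the classical recursion for the Lee–Yang zeros of Cayley trees, see [BM97] and [PR20]. Suppose that, for a given $\delta$, Theorem 1.1 holds with some $\eta>0$ in place of $\frac23\delta^{3/2}$. We show that $\eta\le\omega(\delta)$.

Let $d\ge2$ be an integer, let $a=(1-\delta)/(d+1)$ and let $t=\tanh a$. Consider the rooted $d$-ary tree of depth $k$, with interaction $a$ on every edge and field $\mathbf iy$ at every vertex, where $0\le y\le\eta$. Let $R_k$ be the part of its partition function in which the root has spin $1$. Reversing all spins shows that the other part is $\overline{R_k}$. Hence the partition function is $2\,\Re\,R_k$, and
$$R_0=e^{\mathbf iy},\qquad R_{k+1}=e^{\mathbf iy}\bigl(e^aR_k+e^{-a}\overline{R_k}\bigr)^d.$$

By assumption, $\Re\,R_k$ does not vanish for $0\le y\le\eta$, and it is positive at $y=0$. So $\phi_k=\arg R_k$ lies in $(-\pi/2,\pi/2)$ and depends continuously on $y$. We have
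$$\phi_0=y\qquad\text{and}\qquad\phi_{k+1}=y+d\arctan(t\tan\phi_k),$$
since the two sides of the last equation are continuous, agree modulo $2\pi$, and vanish at $y=0$.

Now let $y=\eta$. The sequence $\phi_k$ is positive and increasing, and $\arctan(t\tan\phi_k)\le\pi/(2d)\le\pi/4$. Therefore, $\phi_k$ converges to some $\phi<\pi/2$, and
$$\eta=\phi-d\psi,\qquad\text{where}\quad\psi=\arctan(t\tan\phi)\le\frac{\pi}{2d}.$$
Since $\psi\ge\sin\psi=t\tan\phi\,\cos\psi$, we obtain
$$\eta\le\phi-\beta\tan\phi,\qquad\text{where}\quad\beta=dt\cos\frac{\pi}{2d}\in(0,1).$$
On $[0,\pi/2)$, the function $\phi-\beta\tan\phi$ is largest when $\cos^2\phi=\beta$, where it equals $\omega(1-\beta)$. As $d\to\infty$, we have $\beta\to1-\delta$, and so $\eta\le\omega(\delta)$. $\square$
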